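# Crossing Numbers and Tensor Powers of the Adjoint Module of $\mathfrak{sl}_n$ in Every Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart and Doty decomposed $\mathfrak{sl}_n^{\otimes k}$ into explicit irreducible summands, and found a basis of its centralizer algebra indexed by derangements, under the hypothesis $n\ge 2k$. We remove that hypothesis. To each of their labels we attach a crossing number, independent of $n$, and we prove that for all $n$ and $k$ the labels of crossing number at most $n$ give a direct sum decomposition. This yields a subtraction-free rule for the multiplicities, the exact range in which the stable formula holds, and derangement bases for the invariants and the centralizer algebra in every rank. The basis theorem extends to arbitrary characteristic.

## Introduction

Classical invariant theory provides spanning sets, made of contractions and minors, for the highest weight vectors of $GL_n$ in a tensor space. These sets are linearly independent when $n$ is large. If $n$ is fixed and the number of tensor factors grows, relations appear, and one must decide which vectors to keep. This paper settles that question for the tensor powers of the adjoint module $\mathfrak{sl}_n$.

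Building on [BCHLLS], Benkart and Doty [BD, Thm. 1.17] showed that for $n\ge 2k$ the module $\mathfrak{sl}_n^{\otimes k}$ is a direct sum of explicit irreducible submodules. There is one for each *label*, which consists of a partial permutation of $\{1,\dots,k\}$ without fixed points and two standard tableaux. For a given Lie algebra this covers finitely many tensor powers, and for $\mathfrak{sl}_3$ only the first.

We define the crossing number of a label and prove that, **for all $n$ and $k$, the labels of crossing number at most $n$ give a direct sum decomposition of $\mathfrak{sl}_n^{\otimes k}$** (Theorem 2.7). As a consequence, the formula of [BD] for the multiplicity of $L(\lambda,\mu)$, where $\lambda,\mu\vdash r$, is valid exactly when $n\ge k-r+\ell(\lambda)+\ell(\mu)$ (Theorem 3.2). In Section 4 we show that the derangements of $\{1,\dots,k\}$ of crossing number at most $n$ index a basis of the invariants, and those of $\{1,\dots,2k\}$ a basis of the centralizer algebra. Section 5 treats fields of positive characteristic.

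Several things were known for small $n$. The multiplicities can be computed from Stembridge's alternating tableaux [St]. For $\mathfrak{gl}_n^{\otimes k}$ there are bases of the invariants [BR], of the covariants [EH], and of the centralizer algebra [BEG]. Such bases need not restrict to $\mathfrak{sl}_n$. For instance, the basis in [BR] consists of the permutations with no decreasing subsequence of length $n+1$. For $n=2$ and $k=3$ it contains both derangements, although $\mathfrak{sl}_2^{\otimes3}$ has only one invariant up to scalars. Tange [T] gives spanning sets of highest weight vectors for tuples of matrices. The multiplet bases used in physics [KS], [BPV] apply in finite rank, but they are built recursively from projectors or Clebsch–Gordan coefficients. To our knowledge, no rule for extracting a basis from the labels of [BD] was known for general $n$ and $k$, even for the invariants.

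Our starting point, Proposition 1.3, is not new. In other notation it is the Gröbner basis for determinantal ideals conjectured by Soll and Welker [SW] and established by the enumeration of Rubey and Stump [RS]. We include a proof of the form we need. Its symplectic counterpart was used for invariant tensors by Rubey and Westbury [RW]. The new steps are to arrange matters so that this basis is compatible both with the trace-zero condition and with the passage to harmonic polynomials, and then to extract from it the highest weight vectors of every weight.

## §1. The Contraction Basis

Throughout, $n\ge2$ and $k\ge1$, and the field is $\mathbb C$ until Section 5. Let $V=\mathbb C^n$, $G=GL_n$ and $\mathfrak g=\mathfrak{gl}_n$. We use the standard properties of row insertion, for which see [F].

Fix $N\ge1$. An *arc* is an interval $[a,b]$ of integers whose *length* $b-a$ lies between $0$ and $N-1$. For $i,j\in\mathbb Z/N$, the arcs with $a\equiv i$ and $b\equiv j$ form one class under translation by $N$, denoted $i\to j$. An *arc system* $\Delta$ is a finite multiset of such classes, and its arcs are all the members of those classes. An *$m$-crossing* is a family of arcs $[a_1,b_1],\dots,[a_m,b_m]$ with
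$$a_1<\dots<a_m\le b_1<\dots<b_m. \tag{1.1}$$
The *crossing number* $\operatorname{cr}(\Delta)$ is the largest $m$ for which $\Delta$ has an $m$-crossing. In an $m$-crossing the $a_i$ are distinct modulo $N$, so are the $b_i$, and every arc has length at least $m-1$.

The *height* of $\Delta$ is $\sum(l,-l^2)\in\mathbb Z^2$, where $l$ runs over the lengths of its classes, with multiplicity. Heights are compared lexicographically.

**Lemma 1.2.** *Given an $m$-crossing (1.1), let $\Delta_\tau=\{a_i\to b_{\tau(i)}\}_{i=1}^m$ for $\tau\in S_m$. If $\tau\ne\mathrm{id}$, then $\Delta_\tau$ has smaller height than $\Delta_{\mathrm{id}}$.*

*Proof.* The length of $a_i\to b_{\tau(i)}$ is the remainder modulo $N$ of the nonnegative integer $b_{\tau(i)}-a_i$. So the total length is at most $\sum(b_i-a_i)$, and if equality holds then the lengths are the numbers $b_{\tau(i)}-a_i$ themselves. In that case $\sum(b_{\tau(i)}-a_i)^2>\sum(b_i-a_i)^2$ by the rearrangement inequality. ∎

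Let $\mathcal P$ be the symmetric algebra of $V^{\oplus N}\oplus (V^*)^{\oplus N}$. Write $y_{i,1},\dots,y_{i,n}$ for the standard basis of the $i$th copy of $V$, and $z_{i,1},\dots,z_{i,n}$ for the dual basis in the $i$th copy of $V^*$. The index $i$ is read modulo $N$. By the first fundamental theorem, $\mathcal P^G$ is generated by the contractions
$$x_{i,j}=\sum_{a=1}^n y_{i,a}z_{j,a}.$$
Let $x_\Delta$ be the product of the $x_{i,j}$ over the classes $i\to j$ of $\Delta$. *Multidegree* refers to the degrees in the $2N$ copies.

**Proposition 1.3** (cf. [SW], [RS]).

1. *If $\operatorname{cr}(\Delta)>n$, then $x_\Delta$ is an integer combination of elements $x_{\Delta'}$ of the same multidegree, where $\operatorname{cr}(\Delta')\le n$, the height of $\Delta'$ is smaller than that of $\Delta$, and $\Delta'$ contains every class of $\Delta$ of length less than $n$.*
2. *The $x_\Delta$ with $\operatorname{cr}(\Delta)\le n$ form a basis of $\mathcal P^G$.*

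*Proof.* Choose an $(n+1)$-crossing in $\Delta$. The matrix $(x_{i,j})$ has rank at most $n$, so $\det(x_{a_i,b_j})=0$. By Lemma 1.2, this relation rewrites $x_\Delta$ in terms of systems of smaller height. It leaves untouched the classes of length less than $n$, since these lie in no $(n+1)$-crossing. Only finitely many systems have a given multidegree, so (1) follows by induction.

The elements in (2) therefore span, and it suffices to bound their number. We use an insertion argument of the kind found in [Su], [CDDSY] and [RS].

Move the right end of every arc one step to the right. A system $\Delta$ becomes an $N$-periodic multiset $\widehat\Delta$ of intervals with lengths between $1$ and $N$, and in a crossing all the inequalities (1.1) become strict. Let $d_i$ be the number of intervals of $\widehat\Delta$ having $i$ as an endpoint. Group the $i$th copy of $V$ with the $(i-1)$st copy of $V^*$, and put $W=V\oplus V^*$. Then $x_\Delta$ lies in the component
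$$E_d=S^{d_1}(W)\otimes\dots\otimes S^{d_N}(W)$$
of $\mathcal P$. We fix $d$ and show that at most $\dim E_d^G$ systems with these degrees have $\operatorname{cr}(\Delta)\le n$.

*Step 1: symmetrization.* Form a multiset $\Gamma$ by taking the intervals $[a,b]$ of $\widehat\Delta$ with $1\le a\le N$ and, for each of them with $b>N$, adjoining $[b-N,a+N]$. By construction,
$$[a,b]\in\Gamma\ \Longrightarrow\ [\max(a,b-N),\ \min(a,b-N)+N]\in\widehat\Delta. \tag{1.4}$$

We claim that $\Gamma$ has no strict $(n+1)$-crossing. Suppose $\rho_1<\dots<\rho_{2m}$ and $[\rho_i,\rho_{i+m}]\in\Gamma$ for $1\le i\le m$. These numbers lie in $[1,2N]$, so the rule $\rho_{i+2m}=\rho_i+2N$ extends them to an increasing sequence indexed by $\mathbb Z$. Put
$$\rho_i'=\rho_{i+m}-N,\qquad \alpha_i=\max(\rho_i,\rho'_i),\qquad \beta_i=\min(\rho_i,\rho_i')+N.$$
The sequences $\alpha$ and $\beta$ are strictly increasing, and both increase by $N$ when $i$ increases by $m$. By (1.4), every $[\alpha_i,\beta_i]$ belongs to $\widehat\Delta$.

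Replacing $i$ by $i+m$ negates $\rho_i-\rho_i'$. Hence some $i$ satisfies $\rho_{i-1}\ge\rho'_{i-1}$ and $\rho_i\le\rho_i'$, and then
$$\alpha_{i+m-1}=\rho_{i-1}+N<\rho_i+N=\beta_i.$$
So the intervals $[\alpha_j,\beta_j]$ with $i\le j<i+m$ form a strict $m$-crossing of $\widehat\Delta$. Thus $m\le n$.

*Step 2: insertion.* For $0\le i\le N$, let $w_i$ be the word of left ends of those $[a,b]\in\Gamma$ with $a\le i<b$, listed by decreasing $b$ and, for equal $b$, by increasing $a$. Let $\nu^i$ be the shape of its insertion tableau $P(w_i)$. A strictly decreasing subsequence of $w_i$ comes from a strict crossing, so $\nu^i$ has at most $n$ rows.

For $i\ge1$, delete the letters $i$ from $w_i$ to get $w_i'$, and let $\kappa^i$ be the shape of $P(w_i')$. No letter of $w_i$ exceeds $i$, so $P(w_i')$ is $P(w_i)$ with its entries $i$ removed. Also $w_{i-1}=w_i'u_i$, where $u_i$ is the weakly increasing word of left ends of the intervals of $\Gamma$ ending at $i$. Therefore $\nu^0=\emptyset$ and
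$$\nu^{i-1}/\kappa^i\ \text{ and }\ \nu^i/\kappa^i\ \text{ are horizontal strips of total size } d_i. \tag{1.5}$$
Given $P(w_{i-1})$ and $\kappa^i$, reverse bumping recovers $u_i$ and $P(w_i')$, and then $\nu^i$ determines $P(w_i)$. So the sequence of shapes determines $u_1,\dots,u_N$ and $P(w_N)$.

*Step 3: the last tableau.* This step is a correspondence of Burge [Bu]. Let $\gamma_{ab}$ be the multiplicity of $[a,b+N]$ in $\Gamma$, for $1\le a,b\le N$. The matrix $\gamma$ is symmetric with even diagonal. Cut $\{1,\dots,\sum\gamma_{ab}\}$ into consecutive blocks $B_1,\dots,B_N$, and cut each $B_b$ into consecutive pieces $B_{b,N},\dots,B_{b,1}$ with $|B_{b,a}|=\gamma_{ab}$. Let $\pi$ map each $B_{b,a}$ onto $B_{a,b}$, reversing the order.

Then $\pi$ is an involution without fixed points, so all columns of $P(\pi)$ have even length. The word of $\pi$ read backwards is the standardization of $w_N$. Hence the standardization of $P(w_N)$ is the transpose of $P(\pi)$, and all rows of $\nu^N$ are even. Moreover, $P(w_N)$ determines the block sizes and the involution $\pi$, and so it determines $\gamma$. Together, $\gamma$ and the $u_i$ determine $\Delta$.

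*Step 4: the count.* We have injected our systems into the set of sequences satisfying (1.5) in which $\nu^0=\emptyset$, every shape has at most $n$ rows, and $\nu^N$ has even rows. Now $G\subset Sp(W)$. Write $W(\nu)$ for the irreducible $Sp(W)$-module of highest weight $\nu$. We use two classical facts.

- The multiplicity of $W(\nu')$ in $W(\nu)\otimes S^j(W)$ is the number of $\kappa$ such that $\nu/\kappa$ and $\nu'/\kappa$ are horizontal strips of total size $j$. This is the symplectic Pieri rule [Su].
- If all rows of $\nu$ are even, then $W(\nu)^G\ne0$. This is the Cartan–Helgason theorem for the pair $(Sp_{2n},GL_n)$ [GW, §12.3].

By the first, the number of our sequences is the number of irreducible summands $W(\nu)$ of $E_d$ with even rows. By the second, this is at most $\dim E_d^G$. ∎

## §2. The Tensor Product Decomposition

Let $M=V^{\otimes k}\otimes(V^*)^{\otimes k}\cong\mathfrak{gl}_n^{\otimes k}$. For $N\ge k$ we identify $M$ with the part of $\mathcal P$ that has degree one in each of the first $k$ copies of $V$ and of $V^*$, and degree zero in the others. Let $c_{i,i}$ be the map that contracts the $i$th factors $V$ and $V^*$ and replaces them by $x_{i,i}$. As in [BD], the maps $c_{i,i}/n$ are commuting idempotents, and
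$$e=\prod_{i=1}^k\Big(\mathrm{id}-\frac1n c_{i,i}\Big)$$
projects $M$ onto $eM\cong\mathfrak{sl}_n^{\otimes k}$. Its kernel is spanned by the elements of $M$ divisible by some $x_{i,i}$.

Let $\ell(\lambda)$ denote the number of parts of $\lambda$. When $\ell(\lambda)+\ell(\mu)\le n$, let $L(\lambda,\mu)$ be the irreducible module of highest weight $\sum_i\lambda_i\epsilon_i-\sum_j\mu_j\epsilon_{n+1-j}$.

A *label* of shape $(\lambda,\mu)$, where $\lambda,\mu\vdash r\le k$, is a quadruple $\delta=(\underline s,\underline t,T,T^*)$ of the following kind.

- The sequences $\underline s=(s_1<\dots<s_{k-r})$ and $\underline t=(t_1,\dots,t_{k-r})$ each consist of distinct elements of $\{1,\dots,k\}$, and $s_i\ne t_i$ for all $i$.
- The tableaux $T$ and $T^*$ are standard of shapes $\lambda$ and $\mu$, and their entries form the complements $\underline s^c$ and $\underline t^c$.

Write a column of a tableau as $h_1<\dots<h_l$. When $\ell(\lambda)+\ell(\mu)\le n$, put
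$$v_\delta=\prod_i x_{s_i,t_i}\prod_{\text{columns of }T}\det(y_{h_i,j})_{i,j\le l}\prod_{\text{columns of }T^*}\det(z_{h_i,n+1-j})_{i,j\le l}. \tag{2.1}$$
Each factor is fixed by the upper unitriangular group, so $v_\delta$ is a highest weight vector in $M$ of weight $(\lambda,\mu)$. Up to a positive scalar it is the vector $y_Ty_{T^*}c_{\underline s,\underline t}\,x_{T,T^*,\underline s,\underline t}$ of [BD], with the convention that the row symmetrizers act first.

Choose $p\ge\ell(\lambda)$ and $q\ge\ell(\mu)$, and let $N=k+q+p$. For functions $f:\underline s^c\to\{1,\dots,p\}$ and $g:\underline t^c\to\{1,\dots,q\}$, let $\Delta(\underline s,\underline t,f,g)$ be the arc system with classes
$$s_i\to t_i,\qquad h\to k+q+f(h)\quad(h\in\underline s^c),\qquad k+g(h)\to h\quad(h\in\underline t^c). \tag{2.2}$$
Let $\operatorname{row}_T(h)$ be the row of $T$ containing $h$. We define
$$\Delta_\delta=\Delta(\underline s,\underline t,\operatorname{row}_T,\operatorname{row}_{T^*}),\qquad \operatorname{cr}(\delta)=\operatorname{cr}(\Delta_\delta).$$
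Enlarging $p$ or $q$ only inserts unused points, so $\operatorname{cr}(\delta)$ depends on $\delta$ alone. The first column of $T$, followed by the first column of $T^*$, gives a crossing. Hence
$$\operatorname{cr}(\delta)\ge\ell(\lambda)+\ell(\mu). \tag{2.3}$$
In particular, $v_\delta$ is defined whenever $\operatorname{cr}(\delta)\le n$.

For $f$ as above, row-insert the letters $p+1-f(h)$ in increasing order of $h$. Let $Q(f)$ be the recording tableau, with entries $h\in\underline s^c$. Define $Q(g)$ in the same way, using $q$.

**Lemma 2.4.** *The crossing number of $\Delta(\underline s,\underline t,f,g)$ equals that of the label $(\underline s,\underline t,Q(f),Q(g))$.*

*Proof.* We first check that $Q(\operatorname{row}_T)=T$. Let $\nu$ be the shape formed by the entries of $T$ up to some $h$. The rows of this subtableau split the corresponding prefix of the inserted word into constant subsequences, and its columns split it into strictly decreasing ones. By Greene's theorem, the insertion shape of the prefix dominates $\nu$, and its conjugate dominates the conjugate of $\nu$. So that shape is $\nu$, as required.

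It now suffices to show that the crossing number depends on $f$ and $g$ only through $Q(f)$ and $Q(g)$. For any interval $I$, the tableau $Q(f)$ determines the maximal length of a strictly increasing subsequence of $f$ with positions in $I$. Indeed, after standardization, words with the same recording tableau have Knuth equivalent inverses, and Knuth equivalence survives restriction to an interval of letters.

Suppose $Q(f)=Q(f')$, and take a crossing (1.1) for $f$. Its arcs share a point, so after a translation those that come from $f$ all lie in $[1,N]$. They are exactly the arcs of the crossing that end in $J=[k+q+1,N]$. Thus, if there are any, they have consecutive indices $i_0,\dots,i_1$. They form a strictly increasing subsequence of $f$ with positions in $[a_{i_0},a_{i_1}]$. Replace them by the arcs of a strictly increasing subsequence of $f'$ of the same length, with positions in the same interval.

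The left ends still increase, as do the right ends, and the last left end has not grown. The first right end can change only if it lies in $J$, and then it stays in $J$. In that case $a_m\le k+q$, because no arc starts in $J$. So we have obtained an $m$-crossing for $f'$.

The argument for $g$ is the mirror image. The arcs of a crossing that come from $g$ may be assumed to lie in $[k+1,k+N]$. They are the ones that start in $[k+1,k+q]$, and no arc ends in that interval. ∎

Now fix $p,q\ge0$ with $p+q\le n$. Let $\mathcal A\subset\mathcal P$ be the polynomial algebra on the *auxiliary* variables $y_{k+i,a}$ with $1\le i\le q$ and $z_{k+q+j,a}$ with $1\le j\le p$. The group $H=GL_p\times GL_q$ acts on $\mathcal A$ by linear substitutions among these $p$ copies of $V^*$ and $q$ copies of $V$.

Let $\overline{\mathcal A}$ be the quotient of $\mathcal A$ by the ideal generated by the $pq$ contractions $x_{k+i,k+q+j}$. It is isomorphic to the space of harmonic polynomials. By the theorem of Kashiwara and Vergne [KV], as a $G\times H$-module,
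$$\overline{\mathcal A}\cong\bigoplus_{\ell(\lambda)\le p,\ \ell(\mu)\le q}L(\lambda,\mu)^*\otimes S_\lambda(\mathbb C^p)\otimes S_\mu(\mathbb C^q), \tag{2.5}$$
where $S_\lambda$ is the Schur functor. Put $\mathcal Q=(eM\otimes\overline{\mathcal A})^G$, and let $\theta:(M\otimes\mathcal A)^G\to\mathcal Q$ be the natural map.

**Proposition 2.6.** *The elements $\theta(x_\Delta)$ form a basis of $\mathcal Q$, as $\Delta$ ranges over the systems (2.2) with $s_i\ne t_i$ for all $i$ and $\operatorname{cr}(\Delta)\le n$.*

*Proof.* Call the classes $i\to i$ with $1\le i\le k$, and the $pq$ classes $k+i\to k+q+j$, *forbidden*. The kernel of $M\otimes\mathcal A\to eM\otimes\overline{\mathcal A}$ is spanned by multiples of the corresponding contractions. Since $G$ is reductive, $\theta$ is onto, and $\ker\theta$ is spanned by invariant multiples of these contractions. So $\ker\theta$ is spanned by the $x_\Delta\in M\otimes\mathcal A$ for which $\Delta$ contains a forbidden class.

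A forbidden class has length $0$ or length at most $p+q-1$, so its length is less than $n$. By Proposition 1.3(1), $\ker\theta$ is already spanned by those $x_\Delta$ that contain a forbidden class and have $\operatorname{cr}(\Delta)\le n$. These form part of the basis of $(M\otimes\mathcal A)^G$ given by Proposition 1.3(2). The remaining members of that basis are the ones in the statement. ∎

**Theorem 2.7.** *Let $n\ge2$ and $k\ge1$ be arbitrary.*

1. *If $\ell(\lambda)+\ell(\mu)\le n$, then the vectors $ev_\delta$, where $\delta$ has shape $(\lambda,\mu)$ and $\operatorname{cr}(\delta)\le n$, form a basis of the space of highest weight vectors of weight $(\lambda,\mu)$ in $eM$.*
2. *There is a decomposition into irreducible submodules*
$$\mathfrak{sl}_n^{\otimes k}\cong eM=\bigoplus_{\operatorname{cr}(\delta)\le n}U(\mathfrak g)\,ev_\delta .$$

*Proof.* Let $m_{\lambda,\mu}$ be the multiplicity of $L(\lambda,\mu)$ in $eM$. Let $a_{\lambda,\mu}$ be the number of labels of shape $(\lambda,\mu)$ with crossing number at most $n$.

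We compute the $H$-character of $\mathcal Q$ in two ways. By (2.5), it is
$$\sum m_{\lambda,\mu}\,s_\lambda(\xi_1,\dots,\xi_p)\,s_\mu(\eta_1,\dots,\eta_q).$$
By Proposition 2.6, it is the sum of $\prod_h\xi_{f(h)}\prod_h\eta_{g(h)}$ over the systems listed there. Under the Robinson–Schensted correspondence, the functions $f$ with a given recording tableau of shape $\lambda$ have generating function $s_\lambda(\xi)$, and likewise for $g$. So by Lemma 2.4 the character is also $\sum a_{\lambda,\mu}s_\lambda(\xi)s_\mu(\eta)$. Hence $a_{\lambda,\mu}=m_{\lambda,\mu}$ whenever $\ell(\lambda)\le p$ and $\ell(\mu)\le q$. As $p$ and $q$ vary, this covers every highest weight.

It remains to prove linear independence. Fix $(\lambda,\mu)$, and take $p=\ell(\lambda)$ and $q=\ell(\mu)$. For $\delta$ of this shape with $\operatorname{cr}(\delta)\le n$, put
$$F_\delta=\prod_i x_{s_i,t_i}\prod_{\text{columns of }T}\det(x_{h_i,\,k+q+j})_{i,j\le l}\prod_{\text{columns of }T^*}\det(x_{k+j,\,h_i})_{i,j\le l}.$$
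This element lies in $(M\otimes\mathcal A)^G$. The diagonal term of each determinant comes from a crossing. By Lemma 1.2 and Proposition 1.3(1), $F_\delta$ is $x_{\Delta_\delta}$ plus a combination of basis elements of smaller height. The systems $\Delta_\delta$ are distinct, so the $\theta(F_\delta)$ are linearly independent by Proposition 2.6.

Let $Y\subset\overline{\mathcal A}$ be the space of $H$-highest weight vectors of weight $\lambda$ for $GL_p$ and $\mu$ for $GL_q$. By (2.5), $Y$ is an irreducible $G$-module. Each determinant in $F_\delta$ is alternating and multilinear in the first $l$ auxiliary copies of $V^*$ or of $V$. Therefore
$$\theta(F_\delta)\in(eM\otimes Y)^G=\operatorname{Hom}_G(Y^*,eM).$$

Let $\mathrm{ev}:\mathcal A\to\mathbb C$ be the algebra map that sends each $z_{k+q+j,\,j}$ and each $y_{k+j,\,n+1-j}$ to $1$, and all other variables to $0$. Because $p+q\le n$, it factors through $\overline{\mathcal A}$. It is nonzero on $Y$, since $Y$ contains a product of minors $\det(z_{k+q+i,\,j})_{i,j\le l}$ and $\det(y_{k+i,\,n+1-j})_{i,j\le l}$, on which it takes the value $1$.

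A $G$-map from the irreducible module $Y^*$ is determined by its value on one nonzero vector. So $\mathrm{id}\otimes\mathrm{ev}$ is injective on $(eM\otimes Y)^G$. It sends $\theta(F_\delta)$ to $ev_\delta$, which proves (1). Part (2) follows from (1), (2.3) and complete reducibility. ∎

## §3. Multiplicities

Assume $\lambda,\mu\vdash r\le k$ and $\ell(\lambda)+\ell(\mu)\le n$. Write $m^k_{\lambda,\mu}(n)$ for the multiplicity of $L(\lambda,\mu)$ in $\mathfrak{sl}_n^{\otimes k}$, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. By the inclusion–exclusion count in [BD, §2], the total number of labels of shape $(\lambda,\mu)$ is
$$f^\lambda f^\mu\sum_{j=0}^{k-r}(-1)^j\binom kj\binom{k-j}r^2(k-r-j)!. \tag{3.1}$$

**Theorem 3.2.** *The multiplicity $m^k_{\lambda,\mu}(n)$ is the number of labels of shape $(\lambda,\mu)$ with crossing number at most $n$. It is weakly increasing in $n$, and it equals (3.1) if and only if*
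$$n\ge k-r+\ell(\lambda)+\ell(\mu).$$

*Proof.* The first two assertions follow from Theorem 2.7. For the last, put $p=\ell(\lambda)$ and $q=\ell(\mu)$. The left ends of a crossing are distinct modulo $N$, and so are its right ends. Thus a crossing in $\Delta_\delta$ uses at most $k-r$, $p$ and $q$ arcs of the three kinds in (2.2). We show that the bound $k-r+p+q$ is attained.

If $r\ge1$, take $s_i=r+i$ and $t_i=i$, with any $T$ and $T^*$. Let $h_j$ and $h_j^*$ be the entries of their first columns. The arcs
$$[h_j,\,k+q+j]\ \ (j\le p),\qquad [r+i,\,N+i]\ \ (i\le k-r),\qquad [k+j,\,N+h^*_j]\ \ (j\le q)$$
form a crossing, in this order. If $r=0$ and $k\ge2$, use the arcs $[i,i+k-1]$ for $1\le i\le k$. In the remaining case $r=0$, $k=1$, there are no labels, both numbers vanish, and the stated inequality holds. ∎

Every label has crossing number at most $2k$, so for $n\ge2k$ Theorem 2.7 discards nothing and gives the decomposition of [BD]. The only shape that needs the full hypothesis $n\ge 2k$ is $\lambda=\mu=(1^k)$.

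**Example.** Let $k=3$ and $\lambda=\mu=(1)$, so that $N=5$. There are nine labels. The one with pairs $2\to1$, $3\to2$ has the arcs $[1,5],[2,6],[3,7],[4,8]$, and its crossing number is $4$. The three with pairs
$$\{1\to2,\ 2\to1\},\qquad\{1\to2,\ 2\to3\},\qquad\{2\to3,\ 3\to2\}$$
have crossing number $2$. The other five have crossing number $3$. Counting in the same way for the other shapes gives the following values of $m^3_{\lambda,\mu}(n)$.

| $\lambda$ | $\mu$ | $n=2$ | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|---|---|
| $\emptyset$ | $\emptyset$ | 1 | 2 | 2 | 2 |
| $(1)$ | $(1)$ | 3 | 8 | 9 | 9 |
| $(2)$ | $(2)$ | 2 | 6 | 6 | 6 |
| $(2)$ | $(1,1)$ | – | 4 | 6 | 6 |
| $(1,1)$ | $(2)$ | – | 4 | 6 | 6 |
| $(1,1)$ | $(1,1)$ | – | – | 5 | 6 |

For $r=3$ the multiplicity is $f^\lambda f^\mu$ whenever $L(\lambda,\mu)$ is defined. For $n=3$, comparing dimensions gives
$$2\cdot1+8\cdot8+6\cdot27+(4+4)\cdot10+64+(2+2)\cdot35=8^3.$$

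## §4. The Invariants and the Centralizer Algebra

For $\sigma\in S_k$, let $\operatorname{cr}(\sigma)$ be the crossing number of the system $\{i\to\sigma(i)\}$ with $N=k$, and put $x_\sigma=\prod_i x_{i,\sigma(i)}$. The trace form identifies $x_\sigma$ with the multilinear function
$$\operatorname{tr}_\sigma(X_1,\dots,X_k)=\prod_{\text{cycles }(i_1\,\cdots\,i_l)\text{ of }\sigma}\operatorname{tr}(X_{i_1}\cdots X_{i_l}),$$
and it identifies $ex_\sigma$ with the restriction of this function to $\mathfrak{sl}_n$. The labels of shape $(\emptyset,\emptyset)$ are the derangements. Conjugating $\sigma$ by the cycle $(1\,2\cdots k)$ translates its arcs by one step, and so preserves $\operatorname{cr}(\sigma)$. Proposition 1.3 and Theorem 2.7 now give the following.

**Corollary 4.1.** *For all $n$ and $k$, the functions $\operatorname{tr}_\sigma$ with $\operatorname{cr}(\sigma)\le n$ form a basis of the invariant $k$-linear forms on $\mathfrak{gl}_n$. Those for which $\sigma$ is also a derangement form a basis of the invariant $k$-linear forms on $\mathfrak{sl}_n$. Cyclic rotation of the arguments permutes each basis.*

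Pfannerer, Rubey and Westbury [PRW] ask for diagram bases of invariant spaces that are permuted by rotation. For the adjoint module of $GL_n$ they treat $n\ge k-1$ and $n\le2$. Corollary 4.1 supplies such a basis for every $n$. We do not address their further problem of finding an explicit bijection that turns promotion into rotation.

We turn to $\mathcal C=\operatorname{End}_{\mathfrak g}(\mathfrak{sl}_n^{\otimes k})=e\operatorname{End}_{\mathfrak g}(M)e$. Let $\phi$ be the representation of the walled Brauer algebra $B_{k,k}(n)$ on $M$, as in [BD]. The vertices of a walled diagram $d$ correspond to the $4k$ tensor factors of $\operatorname{End}(M)=M\otimes M^*$. On each side of the wall, number the vertices of the output row $1,\dots,k$ and those of the input row $k+1,\dots,2k$.

The factors $V$ are on the left of the wall in the output row and on the right in the input row. Every edge joins a $V$-vertex $i$ to a $V^*$-vertex, whose number we call $\sigma_d(i)$. The map $d\mapsto\sigma_d$ is a bijection from the walled diagrams to $S_{2k}$.

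**Theorem 4.2.** *For all $n$ and $k$, the elements $e\phi(d)e$, where $\sigma_d$ is a derangement with $\operatorname{cr}(\sigma_d)\le n$, form a basis of $\mathcal C$. In particular, $\dim\mathcal C$ equals the number $D_{2k}$ of all derangements of $2k$ elements if and only if $n\ge2k$. It equals $D_{2k}-1$ when $n=2k-1$.*

*Proof.* The numbering gives a $G$-isomorphism $\operatorname{End}(M)\cong V^{\otimes2k}\otimes(V^*)^{\otimes2k}$ that sends $\phi(d)$ to $x_{\sigma_d}$. Left and right multiplication by $c_{i,i}$ become the maps $c_{i,i}$ and $c_{k+i,k+i}$. So $\psi\mapsto e\psi e$ becomes the idempotent $e$ for $2k$ factors, and Theorem 2.7 applies with $\lambda=\mu=\emptyset$.

Finally, a $2k$-crossing forces all arcs to have length $2k-1$. Thus $i\mapsto i-1$ is the only element of $S_{2k}$ with crossing number $2k$. ∎

Let $Z_{\lambda,\mu}$ be the span of the vectors in Theorem 2.7(1).

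**Theorem 4.3.** *As a module for $\mathcal C\times\mathfrak g$,*
$$\mathfrak{sl}_n^{\otimes k}\cong\bigoplus_{r=0}^k\ \bigoplus_{\substack{\lambda,\mu\vdash r\\ \ell(\lambda)+\ell(\mu)\le n}}Z_{\lambda,\mu}\otimes L(\lambda,\mu).$$
*Every $Z_{\lambda,\mu}$ in this sum is nonzero, except $Z_{\emptyset,\emptyset}$ when $k=1$. The nonzero ones are the irreducible $\mathcal C$-modules, each listed once.*

*Proof.* By Theorem 2.7, $Z_{\lambda,\mu}$ is the full space of highest weight vectors of its weight. So everything except nonvanishing follows from the double centralizer theorem.

If $r\ge1$, then $L(\lambda,\mu)$ occurs in $\mathfrak{sl}_n^{\otimes r}$ by Theorem 3.2. The action map $\mathfrak{sl}_n\otimes L(\lambda,\mu)\to L(\lambda,\mu)$ is onto, so it occurs in every higher power as well. In particular, $\mathfrak{sl}_n^{\otimes k}$ contains $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ for $k\ge2$, and hence contains the trivial module. ∎

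## §5. Arbitrary Characteristic

Let $\mathbb F$ be any algebraically closed field, and let $G=GL_n(\mathbb F)$. The idempotent $e$ may no longer exist, so we replace $eM$ by the quotient
$$\overline M=(\mathfrak{gl}_n/\mathbb FI)^{\otimes k}\cong(\mathfrak{sl}_n^*)^{\otimes k}.$$
This is isomorphic to $\mathfrak{sl}_n^{\otimes k}$ when the characteristic does not divide $n$.

We use the theorem of De Concini and Procesi [DP] that the contractions generate $\mathcal P^G$ over $\mathbb F$. We also use the following facts about good filtrations [J, II.2.13 and II.4.13–4.21].

- The symmetric powers of $V$ and $V^*$ have good filtrations.
- Having a good filtration is preserved by tensor products, and by quotients by submodules that have one.
- If $X$ has a good filtration, then $H^1(G,X)=0$. The space of vectors of a given dominant weight fixed by the upper unitriangular group has dimension equal to the coefficient of the corresponding Weyl character in the character of $X$.

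**Theorem 5.1.** *Assume $\ell(\lambda)+\ell(\mu)\le n$. The images in $\overline M$ of the $v_\delta$, where $\delta$ has shape $(\lambda,\mu)$ and $\operatorname{cr}(\delta)\le n$, form a basis of the vectors of weight $(\lambda,\mu)$ fixed by the upper unitriangular group.*

*Proof.* The module $\overline M$ and the multihomogeneous components of $\mathcal P$ have good filtrations, and their characters do not depend on the field. So the number of proposed vectors is correct, and the components of $\mathcal P^G$ have the same dimensions as over $\mathbb C$. Since Proposition 1.3(1) has integer coefficients, all of Proposition 1.3 holds over $\mathbb F$.

Take $p=\ell(\lambda)$ and $q=\ell(\mu)$, and let $\mathcal X=\operatorname{Spec}\overline{\mathcal A}$. Its points consist of $q$ vectors in an $n$-dimensional space and $p$ covectors annihilating them. The locus where the vectors have rank $j$ is irreducible of dimension $j(n+q-j)+p(n-j)$. Because $p+q\le n$, this increases strictly for $0\le j\le q$, up to $n(p+q)-pq$. So $\mathcal X$ is an irreducible complete intersection. It is smooth where $j=q$, and hence it is reduced. The points at which both the vectors and the covectors are independent form a dense $G$-orbit, which contains the point $\mathrm{ev}$.

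The $pq$ auxiliary contractions thus form a regular sequence. So do all the forbidden contractions together, since each $x_{i,i}$ involves its own set of variables. If multiplication by an invariant $x$ is injective on a module $X$ with a good filtration, then $X/xX$ has a good filtration and $(X/xX)^G=X^G/xX^G$. Applying this to the forbidden contractions in turn replaces the appeal to reductivity in Proposition 2.6. That proposition therefore holds for $\mathcal Q=(\overline M\otimes\overline{\mathcal A})^G$, and the $\theta(F_\delta)$ are linearly independent as before.

An element of $\mathcal Q$ is an equivariant map from $\mathcal X$ to $\overline M$, so it is determined by its value at $\mathrm{ev}$. The value of $\theta(F_\delta)$ there is the image of $v_\delta$. These images are therefore linearly independent. ∎

## References

[BR] J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences, *Duke Math. J.* 109 (2001), 1–65.

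[BCHLLS] G. Benkart, M. Chakrabarti, T. Halverson, R. Leduc, C. Lee and J. Stroomer, Tensor product representations of general linear groups and their connections with Brauer algebras, *J. Algebra* 166 (1994), 529–567.

[BD] G. Benkart and S. Doty, Derangements and tensor powers of adjoint modules for $\mathfrak{sl}_n$, *J. Algebraic Combin.* 16 (2002), 31–42; revised version, arXiv:math/0108106.

[BPV] J. L. Bourjaily, M. Plesser and P. Velie, Constructing concrete colour tensors for simple Lie algebras, arXiv:2609.13365.

[BEG] C. Bowman, J. Enyang and F. Goodman, The cellular second fundamental theorem of invariant theory for classical groups, arXiv:1610.09009.

[Bu] W. H. Burge, Four correspondences between graphs and generalized Young tableaux, *J. Combin. Theory Ser. A* 17 (1974), 12–30.

[CDDSY] W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, *Trans. Amer. Math. Soc.* 359 (2007), 1555–1575.

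[DP] C. De Concini and C. Procesi, A characteristic free approach to invariant theory, *Adv. Math.* 21 (1976), 330–354.

[EH] W. Q. Erickson and M. Hunziker, Stanley decompositions of modules of covariants, arXiv:2312.16749.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[GW] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

[KV] M. Kashiwara and M. Vergne, On the Segal–Shale–Weil representations and harmonic polynomials, *Invent. Math.* 44 (1978), 1–47.

[KS] S. Keppeler and M. Sjödahl, Orthogonal multiplet bases in $SU(N_c)$ color space, *J. High Energy Phys.* 09 (2012), 124.

[PRW] S. Pfannerer, M. Rubey and B. Westbury, Promotion on oscillating and alternating tableaux and rotation of matchings and permutations, arXiv:1804.06736.

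[RS] M. Rubey and C. Stump, Crossings and nestings in set partitions of classical types, arXiv:0904.1097.

[RW] M. Rubey and B. Westbury, A combinatorial approach to classical representation theory, arXiv:1408.3592.

[SW] D. Soll and V. Welker, Type-B generalized triangulations and determinantal ideals, arXiv:math/0607159.

[St] J. R. Stembridge, Rational tableaux and the tensor algebra of $\mathfrak{gl}_n$, *J. Combin. Theory Ser. A* 46 (1987), 79–120.

[Su] S. Sundaram, The Cauchy identity for $Sp(2n)$, *J. Combin. Theory Ser. A* 53 (1990), 209–238.

[T] R. Tange, Highest weight vectors and transmutation, arXiv:1502.04867.
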